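# Exact ground states and sharp critical velocities for rotating two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a miscible two-component condensate in a rotating harmonic trap in the Thomas–Fermi limit. When both components are discs, we determine the first critical velocity up to $O(1)$. When one component is an annulus, a case left open by Aftalion, Noris and Sourdis, we find all ground states up to a velocity $\omega_*|\log\varepsilon|-O(1)$, which is sharp. They are exactly of the form $(f_1(r),f_2(r)e^{in\theta})$, with $n$ increasing in unit steps up to order $|\log\varepsilon|$. We also find the limit of the first critical velocity at the borderline coupling, and prove the optimal uniform Thomas–Fermi estimate for arbitrary locally Lipschitz traps.

## 1. Introduction

Fix $0<g_1\le g_2$ and $0\le g<\sqrt{g_1g_2}$. Let $G=\begin{pmatrix}g_1&g\\ g&g_2\end{pmatrix}$, with least eigenvalue $\gamma>0$. Write $L=|\log\varepsilon|$, $r=|x|$, $(z,w)=\operatorname{Re}(z\bar w)$ and $\rho_u=(|u_1|^2,|u_2|^2)$. For $0\le\Omega<1/\varepsilon$ we minimize

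$$
E^\Omega(u)=\sum_{j=1}^2\int_{\mathbb R^2}\Big(\frac{|\nabla u_j|^2}2+\frac{r^2|u_j|^2}{2\varepsilon^2}-\Omega\,(iu_j,\partial_\theta u_j)\Big)+\frac1{4\varepsilon^2}\int_{\mathbb R^2}G\rho_u\cdot\rho_u
$$

over $\mathcal H=\{u: u_j\in H^1(\mathbb R^2;\mathbb C),\ ru_j\in L^2,\ \|u_j\|_2=1\}$. Minimizers exist and are smooth. We identify states that differ by a constant phase in each component.

### The Thomas–Fermi density

The limiting density $a=(a_1,a_2)$ is characterized by

$$
h_j:=(Ga)_j+r^2-\lambda_j^0\ge0,\qquad a_j\ge0,\qquad h_ja_j=0,\qquad \int a_j=1, \tag{1}
$$

with constants $\lambda_j^0$. Its shape depends on the position of $g$ relative to $g_c=\frac14\big(g_1+\sqrt{g_1^2+8g_1g_2}\big)$; see [1, 2].

In the *disc case* $g<g_c$,

$$
a_1=\frac{g_2-g}{\det G}(R_1^2-r^2)^+,\quad g_2a_2=(R_2^2-r^2)^+-ga_1,\quad R_1^4=\frac{2\det G}{\pi(g_2-g)},\quad R_2^4=\frac{2(g_2+g)}\pi .
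$$

If $g\ge g_c$, then $g_1<g<g_2$ and

$$
a_2=\Big(\min\Big\{\frac{g-g_1}{\det G}(r^2-R_0^2),\frac{R_2^2-r^2}{g_2}\Big\}\Big)^+,\qquad g_1a_1=(\lambda_1^0-r^2-ga_2)^+ .
$$

Here $\lambda_1^0=2\sqrt{g_1/\pi}$ and, with $H=\big(\frac{2(g-g_1)}{\pi g(g_2-g)}\big)^{1/2}$,

$$
R_1^2=\lambda_1^0-gH,\qquad R_2^2=R_1^2+g_2H,\qquad R_0^2=R_1^2-\frac{H\det G}{g-g_1}.
$$

We have $R_0>0$ in the *annular case* $g>g_c$, and $R_0=0$ in the *borderline case* $g=g_c$. In both cases put

$$
I=\int_{\mathbb R^2}\frac{a_2}{r^2}\,dx<\infty .
$$

In all three cases $a_j$ is a piecewise affine function of $r^2$, concave on its support. It vanishes linearly at its *edges*, which are $r=R_j$ and, for $j=2$ in the annular case, $r=R_0$. Moreover,

$$
h_j\ge c(r^2-R_j^2)\ \text{ for } r\ge R_j,\qquad h_2=(g/g_1-1)(R_0^2-r^2)\ \text{ for } r\le R_0. \tag{2}
$$

For $g\ne g_c$ let $\zeta_j(r)=\int_r^\infty sa_j\,ds$, except that in the annular case

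$$
\zeta_2(r)=\int_r^\infty\Big(s-\frac1{Is}\Big)a_2\,ds .
$$

Each $\zeta_j$ is positive on $\{a_j>0\}$ and vanishes quadratically at the edges. Define

$$
\omega_*=\min_{j=1,2}\ \min_{\{a_j>0\}}\frac{a_j}{2\zeta_j}.
$$

In the disc case, concavity in $r^2$ makes $\zeta_j/a_j$ decreasing, so

$$
\omega_*=\pi a_2(0)=\frac{\sqrt{2\pi}}{g_2}\Big(\sqrt{g_2+g}-g\sqrt{\frac{g_2-g}{\det G}}\Big).
$$

### Previous results

Aftalion, Noris and Sourdis [1] proved that $E^0$ has a unique minimizer $U^0$, which is positive and radial. For $g\ne g_c$ they proved $\|U^0_j-\sqrt{a_j}\|_\infty\le C\varepsilon^{1/3}$, together with finer estimates. Gallo [3] obtained asymptotic expansions in the disc case. Karali and Sourdis [4] treated one component in nonradial traps with nondegenerate edges.

With rotation, [1, Theorem 1.5] states that in the disc case $U^0$ remains the only minimizer for $\Omega\le\omega_0L-\omega_1\log L$. The one-component results of Ignat and Millot [5] and of Aftalion, Jerrard and Royo-Letelier [6] have the same $\log L$ loss. The annular case is explicitly left open in [1], because of possible vortices in the hole. The borderline case is excluded there.

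The constant $\omega_*$, and a circulation of about $\Omega/I$ around the hole, were predicted formally by Aftalion, Mason and Wei [2]. For one component on an annulus, Aftalion, Alama and Bronsard [7] proved that circulation appears while the bulk remains vortex-free. Such bulk results do not decide whether the vortices in a hole merge into one, a question discussed in [8]. In fast-rotating one-component condensates, the giant-vortex minimizers are known not to be rotationally symmetric [9].

### New results

For $n\in\mathbb Z$ let $e_n$ be the minimum of $E^0$ over states $(f_1(r),f_2(r)e^{in\theta})\in\mathcal H$ with $f_j\ge0$. The energy is strictly convex in $(f_1^2,f_2^2)$, so there is a unique minimizer $U^n$. It is smooth. Its only zero is that of the second component at the origin, when $n\neq0$. We have $E^\Omega(U^n)=e_n-\Omega n$. Put

$$
\Omega_n=e_n-e_{n-1},\qquad \Omega_c=\sup\{\Omega\in[0,1/\varepsilon): U^0\text{ minimizes }E^\Omega\}.
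$$

Since $E^\Omega$ is affine in $\Omega$, the state $U^0$ is the *only* minimizer for $0\le\Omega<\Omega_c$.

**Theorem 1.** *For every $M>0$ there are $K,\varepsilon_0>0$ such that (a) and (b) hold for $\varepsilon<\varepsilon_0$.*

*(a) If $g<g_c$, then $|\Omega_c-\omega_*L|\le K$.*

*(b) If $g>g_c$, then*

$$
\Omega_n=(n-\tfrac12)I+O(\varepsilon^{2/3}L)\quad\text{uniformly for }|n|\le ML. \tag{3}
$$

*For $0\le\Omega\le\omega_*L-K$, the minimizers of $E^\Omega$ in $\mathcal H$ are exactly the states $U^n$ with $0\le n\le\Omega/I+1$ and $\Omega_n\le\Omega\le\Omega_{n+1}$. For $\omega_*L+K\le\Omega\le ML$, no $U^n$ is a minimizer.*

*(c) If $g=g_c$, then $\Omega_c\to I/2$ as $\varepsilon\to0$.*

Part (a) removes the $\log L$ loss from [1] and, taking $g=0$, from [5, 6] for the radial harmonic trap. In (b) the minimizer is unique except at $\Omega=\Omega_n$, where there are exactly two. In particular $\Omega_c=I/2+O(\varepsilon^{2/3}L)$, and all the vorticity sits at one point even when $n$ is of order $L$.

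Our second result concerns $\Omega=0$. Replace $\mathbb R^2$ by $\mathbb R^d$ with $d\le3$. In $E^0$ and in (1), replace $r^2$ by locally Lipschitz traps $V_j(x)$ that tend to $+\infty$ at infinity.

**Theorem 2.** *For all such $V_1,V_2$, the minimizer $u$ of $E^0$ satisfies $\|\rho_u-a\|_\infty\le C\varepsilon^{2/3}$ for small $\varepsilon$. In particular $\||u_j|-\sqrt{a_j}\|_\infty\le C\varepsilon^{1/3}$.*

This extends the global uniform estimate of [1, Theorems 1.4 and 1.6], with no symmetry or nondegeneracy assumption. The exponent is optimal, by the boundary layer described in [1, Theorem 4.1]. We do not extend that finer description.

We use the energy splitting of Lassoued and Mironescu [10] and the treatment of the exterior region in [6]. There are three further ingredients:

- a local contraction argument for the densities (Section 2);
- a pointwise inequality in the hole, with sharp constant (Section 3);
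- a Jacobian estimate with neither a $\log L$ loss nor an additive error (Section 4).

Throughout, $\varepsilon$ is small and $c,C$ are independent of $\varepsilon$.

## 2. Uniform Thomas–Fermi estimates

We start with general traps $V=(V_1,V_2)$. The function $p(y)=\max_{\rho\ge0}(y\cdot\rho-\frac12G\rho\cdot\rho)$ is convex. Its gradient is the maximizer and is Lipschitz, and $p(y)\ge c|y^+|^2$. Hence $\lambda_1+\lambda_2-\int p(\lambda-V)$ has a maximizer $\lambda^0$. Then $a=\nabla p(\lambda^0-V)$ solves (1), and it is Lipschitz with compact support.

By (1), on states with unit masses $E^0$ differs by a constant from

$$
X(u)=\frac12\int|\nabla u|^2+\frac1{4\varepsilon^2}\int G(\rho_u-a)\cdot(\rho_u-a)+\frac1{2\varepsilon^2}\int h\cdot\rho_u .
$$

Let $U$ be the positive minimizer of $E^0$, or one of the $U^n$, and put $\rho=\rho_U$. For some $\mu\in\mathbb R^2$ it is a classical solution of

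$$
\varepsilon^2\Delta U_j=W_jU_j,\qquad W=h+G(\rho-a)-\mu. \tag{4}
$$

Testing with $U_j$ gives $\mu_j=\varepsilon^2\|\nabla U_j\|_2^2+\int\rho_j\,(h+G(\rho-a))_j$. Therefore

$$
|\mu|\le C\big(\varepsilon X(U)^{1/2}+\varepsilon^2X(U)\big). \tag{5}
$$

**Lemma 3.** *Suppose that $|\mu|\le\kappa$, and that on $\{a_j>0\}$ the function $f_j=|U_j|$ is positive and satisfies $\varepsilon^2\Delta f_j\le(W_j+\kappa)f_j$. Let $q=g/\sqrt{g_1g_2}<1$. Then for all $x$ and all $\ell>0$,*

$$
|\rho(x)-a(x)|\le C\Big(\kappa+\frac{\varepsilon^2}{\ell^2}+\ell\sum_{k\ge0}q^k\|\nabla a\|_{L^\infty(B_{(k+1)\ell}(x))}\Big).
$$

*Proof.* Let $B=B_\ell(x)$, and suppose that $W_j\ge z:=g_j\rho_j-m$ on $B$ for a constant $m\ge0$. Since $\varepsilon^2\Delta\rho_j\ge2W_j\rho_j$, we have $\varepsilon^2\Delta z\ge2z^2$ where $z>0$. The Keller–Osserman barrier

$$
\bar z(y)=(2d+12)\,\varepsilon^2\ell^2(\ell^2-|y-x|^2)^{-2}
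$$

satisfies $\varepsilon^2\Delta\bar z\le2\bar z^2$. So $z-\bar z$ has no positive maximum, and $g_j\rho_j(x)\le m+C\varepsilon^2/\ell^2$. Since $W_j-g_j\rho_j$ is bounded below on $\mathbb R^d$, this shows first that $\rho$ is bounded.

Let $j'$ be the other index. We claim that

$$
g_j|\rho_j-a_j|(x)\le g\sup_B|\rho_{j'}-a_{j'}|+g_j\operatorname{osc}_Ba_j+2\kappa+C\varepsilon^2/\ell^2. \tag{6}
$$

For the upper bound on $\rho_j$, take $m=g_j\sup_Ba_j+g\sup_B|\rho_{j'}-a_{j'}|+\kappa$ above.

The lower bound is trivial if $a_j$ vanishes somewhere on $\bar B$. Otherwise $h_j=0$ and $f_j>0$ on $\bar B$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $B$, and let $y\in B$ maximize $\varphi/f_j$. Then $\Delta f_j(y)\ge-C\ell^{-2}f_j(y)$, so

$$
(G(\rho-a))_j(y)\ge-2\kappa-C\varepsilon^2/\ell^2 .
$$

Also $f_j(x)\ge f_j(y)$, because $\varphi$ is largest at $x$. This proves (6).

Divide (6) by $\sqrt{g_j}$. The value of $\max_j\sqrt{g_j}\,|\rho_j-a_j|$ at $x$ is then at most $q$ times its supremum over $B$, plus the error terms. Iterating proves the lemma. ∎

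For small $\delta>0$ consider the normalized trial functions $c_ja_j/\sqrt{a_j+\delta}$. Since $0\le a_j-a_j^2/(a_j+\delta)\le\delta$, we have $c_j=1+O(\delta)$ and

$$
\min X\le C\sum_j\int\frac{|\nabla a_j|^2}{a_j+\delta}+C\frac{\delta^2}{\varepsilon^2}. \tag{7}
$$

*Proof of Theorem 2.* Taking $\delta=\varepsilon^{2/3}$ in (7) gives $\min X\le C\varepsilon^{-2/3}$. By (5), $|\mu|\le C\varepsilon^{2/3}$. Apply Lemma 3 with $\ell=\varepsilon^{2/3}$. ∎

From now on $d=2$ and $V_j=r^2$. Given $M$, call $(\Omega,n)$ *admissible* if $0\le\Omega\le ML$, $|n|\le ML$, and $n=0$ unless we are in the annular case.

**Lemma 4.** *Let $(\Omega,n)$ be admissible and $U=U^n$. Then*

$$
\|\rho-a\|_\infty+\|W-h\|_\infty\le C\varepsilon^{2/3}. \tag{8}
$$

*If $n=0$, then also*

$$
|\rho-a|+|W-h|\le C(\varepsilon^{1/2}r+\varepsilon L^{1/2}). \tag{9}
$$

*Every minimizer $u$ of $E^\Omega$ satisfies*

$$
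\|\nabla u\|_2\le CL,\qquad\|ru\|_2\le C,\qquad\|\rho_u-a\|_2\le C\varepsilon L. \tag{10}
$$

*Proof.* Each $a_j$ is radial and has at most two intervals of monotonicity, so the integrals in (7) are $O(|\log\delta|)$. Take $\delta=\varepsilon$ and multiply the second trial function by $e^{in\theta}$. This gives $X(U^n)\le C(L+n^2)$, and hence $|\mu|\le C\varepsilon(L+n^2)^{1/2}$.

We have $\varepsilon^2\Delta f_2=(W_2+\varepsilon^2n^2/r^2)f_2$, and $n^2/r^2\le Cn^2$ on $\{a_2>0\}$. So Lemma 3 applies with $\kappa=C\varepsilon(L+n^2)^{1/2}$. The choice $\ell=\varepsilon^{2/3}$ gives (8). The choice $\ell=\varepsilon^{1/2}$, together with $|\nabla a|\le Cr$, gives (9).

Finally, $r^2\le C(1+h_j)$ gives $\|ru\|_2^2\le C(1+\varepsilon^2X(u))$. Comparison with $U^0$ gives $X(u)\le CL+\Omega\|ru\|_2\|\nabla u\|_2$. Thus $X(u)\le CL^2$, which implies (10). ∎

## 3. The region of low density

Fix an admissible pair $(\Omega,n)$. Let $U=U^n$, $f_j=|U_j|$, $\rho_j=f_j^2$ and $(n_1,n_2)=(0,n)$. Put

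$$
b_j(r)=\rho_j(r)\,(\Omega r-n_j/r).
$$

If $g\ge g_c$, fix a smooth nondecreasing function $\psi(r)$ that goes from $0$ to $1$, with $\psi'$ compactly supported in $(R_0,R_2)$, and put $\tau=\int_0^\infty b_2\,dr$. In the disc case put $\tau=0$ and omit all terms containing $\psi$. Define

$$
\xi_1(r)=\int_r^\infty b_1\,ds,\qquad \xi_2(r)=\int_r^\infty b_2\,ds-\tau(1-\psi(r)).
$$

Thus, for $g\geq g_c$, we have $\xi_2=-\int_0^rb_2$ wherever $\psi=0$.

**Lemma 5.** *The following estimates hold.*

*(i) On $\{a_j>0\}$ we have $|\xi_j|\le C(\Omega+|n|)(a_j+\varepsilon^{2/3})\rho_j$.*

*(ii) On $\{a_j=0\}\setminus\{0\}$ we have $2|\xi_j|<\rho_j$.*

*(iii) $\int|\rho_j-a_j|\,dx\le C\varepsilon^{2/3}$. If $n\ne0$, then also $\int|\rho_2-a_2|\,r^{-2}dx\le C\varepsilon^{2/3}$.*

*Proof.* Let $\beta=\varepsilon^{-2/3}$ and $\delta=C_1\varepsilon^{2/3}$, where $C_1$ is a large constant.

*The exterior.* By (2) and (8), $\varepsilon^{-2}W_j\ge4\beta^2r^2$ for $r\ge R_j+\delta$. So $e^{-\beta r^2}$ is a supersolution of the equation for $f_j$ there. The radial $H^1$ function $f_j$ tends to $0$ at infinity. The maximum principle gives $f_j(s)\le f_j(r)e^{-\beta(s^2-r^2)}$ for $s\ge r\ge R_j+\delta$. Hence

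$$
\int_r^\infty s\rho_j\,ds\le\frac{\rho_j(r)}{4\beta}\qquad(r\ge R_j+\delta). \tag{11}
$$

In this region $|\xi_j|\le CL\varepsilon^{2/3}\rho_j$, which gives (ii).

*The hole, in the annular case.* For $r\le R_0-\delta$, (2) and (8) give $\varepsilon^{-2}W_2\ge4\beta(|n|+1)+4\beta^2r^2$. The function $F=r^{|n|}e^{\beta r^2}$ satisfies

$$
\Delta F=\big(n^2/r^2+4\beta(|n|+1)+4\beta^2r^2\big)F .
$$

So $r(f_2'F-f_2F')$ is nondecreasing, and it vanishes at $0$. It follows that $\rho_2'\ge2(|n|/r+2\beta r)\rho_2$, and therefore

$$
\int_0^r\rho_2\Big(\frac{|n|}s+2\beta s\Big)ds\le\frac{\rho_2(r)}2\qquad(0<r\le R_0-\delta). \tag{12}
$$

Since $\Omega<2\beta$, this gives (ii) in this region. If $n\ne0$, we also have $(\rho_2/r^2)'\ge4\beta\rho_2/r$, so

$$
\int_0^r\frac{\rho_2}s\,ds\le\frac{\rho_2(r)}{4\beta r^2}\qquad(0<r\le R_0-\delta). \tag{13}
$$

Now (iii) follows from (8) and (11)–(13).

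*The edges.* At depth $\delta$ inside an edge, (8) gives $\rho_j\ge c\varepsilon^{2/3}$. Within distance $2\delta$ of the edge, $|\Delta f_j|\le C\varepsilon^{-4/3}f_j$. Harnack's inequality at scale $\varepsilon^{2/3}$ gives $\rho_j\ge c\varepsilon^{2/3}$ within distance $\delta$ of the edge. So $\rho_j\asymp a_j+\varepsilon^{2/3}$, from distance $\delta$ outside the edge to a fixed distance inside.

At $r=R_j+\delta$, and at $r=R_0-\delta$ for the inner edge, (11)–(13) give $|\xi_j|\le C(\Omega+|n|)\varepsilon^{4/3}$. Integrating $b_j$ from these radii, we get

$$
|\xi_j|\le C(\Omega+|n|)(a_j+\varepsilon^{2/3})^2
$$

near the edges. This proves (i) there and completes the proof of (ii). On fixed compact subsets of $\{a_j>0\}$, (i) is clear.

*The origin, in the borderline case.* Here $n=0$, and near the origin $h_2=0$ and $a_2=cr^2$. Let $r_\varepsilon=C_1\varepsilon^{1/2}L^{1/4}$. By (9), $\rho_2\asymp r^2$ on $[r_\varepsilon,R_1]$ and $\rho_2+|W_2|\le Cr_\varepsilon^2$ on $[0,r_\varepsilon]$. This gives (i) for $r\ge r_\varepsilon$.

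The function $y=f_2'/f_2$ satisfies $y(0)=0$ and $y'=\varepsilon^{-2}W_2-y^2-y/r$. Hence $y\le Cr_\varepsilon/\varepsilon$ on $[0,r_\varepsilon]$, and so $\rho_2\ge cr_\varepsilon^2e^{-C\sqrt L}$ there. For $r\le r_\varepsilon$ we conclude that $|\xi_2|\le C\Omega r_\varepsilon^4\le\Omega\varepsilon^{2/3}\rho_2$. ∎

For a complex function $v$ write

$$
Jv=(i\partial_1v,\partial_2v),\qquad P_v(r)=\int_0^{2\pi}(iv,\partial_\theta v)\,d\theta .
$$

Then $2|Jv|\le|\nabla v|^2$. For smooth $v$ and radial Lipschitz $\phi$ with compact support, Stokes' theorem gives

$$
2\int\phi\,Jv\,dx=-\int_0^\infty\phi'P_v\,dr. \tag{14}
$$

For $u\in\mathcal H$ and $\sigma=\rho_u-\rho$, expanding the quartic term gives

$$
E^\Omega(u)-E^\Omega(U)=\sum_jQ_j(u_j)+\frac1{4\varepsilon^2}\int G\sigma\cdot\sigma, \tag{15}
$$

where

$$
Q_j(z)=\int\Big(\frac{|\nabla z|^2}2+\Big(\frac{W_j}{2\varepsilon^2}+\Omega n_j\Big)|z|^2-\Omega(iz,\partial_\theta z)\Big).
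$$

Here we used the mass constraints and $Q_j(U_j)=0$. By (4), for $z=U_jv$ the integrand of $Q_j$ equals

$$
\tfrac12\rho_j|\nabla v|^2-\rho_j(\Omega-n_j/r^2)(iv,\partial_\theta v)+\tfrac12\operatorname{div}(|v|^2f_j\nabla f_j).
$$

If $v$ is bounded and Lipschitz, the boundary terms vanish at $0$ and along a sequence of radii tending to infinity. In that case

$$
Q_j(U_jv)=\frac12\int\rho_j|\nabla v|^2-\int_0^\infty b_jP_v\,dr. \tag{16}
$$

**Lemma 6.** *Let $u$ minimize $E^\Omega$. Put $v_j=u_j/U_j$ and $p_j=\frac{\gamma\rho_j^2}{4\varepsilon^2}(1-|v_j|^2)^2$. Then*

$$
\sum_j\int\Big(\frac{\rho_j}2|\nabla v_j|^2-2\xi_jJv_j+p_j\Big)\le\mathcal T:=\tau\int\psi'P_{v_2}\,dr. \tag{17}
$$

*The $j$-th integrand is nonnegative outside $\{a_j\ge L^{-2}\}$.*

*Proof.* Outside the compact set $\{a_j\ge L^{-2}\}$, Lemma 5 gives $\frac12\rho_j|\nabla v|^2-2\xi_jJv\ge0$ for every $v$. For $U_jv\in C_c^\infty(\mathbb R^2\setminus\{0\})$, (14) and (16) give

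$$
Q_j(U_jv)=\int\Big(\frac{\rho_j}2|\nabla v|^2-2\xi_jJv\Big)-\mathbf 1_{\{j=2\}}\,\tau\int\psi'P_v\,dr .
$$

Points have zero capacity, so such functions approximate $u_j$ in $H^1\cap L^2(r^2dx)$. The form $Q_j$ is continuous on this space. The integrals over $\{a_j\ge L^{-2}\}$ converge, and Fatou's lemma applies on the complement. Hence the identity holds for $v=v_j$ with "$\ge$" in place of "$=$". Now use (15) and $E^\Omega(u)\le E^\Omega(U)$. ∎

## 4. A sharp Jacobian estimate

**Lemma 7.** *There is a universal constant $C_0$ such that the following holds for small $\varepsilon$ and $2\le\Lambda\le L^5$. Let $A\subset B_\Lambda(0)$ be an open disc or annulus centred at $0$, and assume that $A^\circ=\{x\in A:\operatorname{dist}(x,\partial A)\ge1/\Lambda\}$ is nonempty. Let $w\ge1/\Lambda$ be continuous on $A$, let $v\in C^\infty(\bar A;\mathbb C)$, and suppose that*

$$
\mathcal E:=\int_A\Big(\frac w2|\nabla v|^2+\frac{(1-|v|^2)^2}{\Lambda\varepsilon^2}\Big)\le L^3 .
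$$

*(a) If $\phi$ is radial, $\Lambda$-Lipschitz and supported in $A^\circ$, and $|\phi|\le w$, then*

$$
(L-C_0\log\Lambda)\Big|\int\phi\,Jv\Big|\le\mathcal E .
$$

*(b) If $\mathcal E\le L/(C_0\Lambda)$, then there is $k\in\mathbb Z$, with $k=0$ if $A$ is a disc, such that*

$$
\int_{\{r:\,\partial B_r\subset A^\circ\}}|P_v-2\pi k|\,dr\le\varepsilon^{1/3}\mathcal E .
$$

We use the ball growth method of Jerrard [11] and Sandier [12], and Sandier's idea of integrating over level sets. The geometric facts we need are [13, Lemma 4.1 and Theorem 4.2]:

- A finite family of closed discs of total radius $s_0$ can be covered by a disjoint one, $\mathcal B(s_0)$, of the same total radius.
- The latter extends to families $\mathcal B(s)$, $s\ge s_0$, of disjoint closed discs with total radius $s$ and increasing unions. Except at finitely many values of $s$, the discs keep their centres and their radii grow in proportion to $s$.

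*Proof.* Constants in this proof are universal. Fixed powers of $\Lambda$ and $L$ are absorbed by small powers of $\varepsilon$. We may assume $\mathcal E>0$. Put $m=|v|$, $\hat v=v/m$, and

$$
\mathcal M=\int_A\Big(\frac w2|\nabla m|^2+\frac{(1-m^2)^2}{\Lambda\varepsilon^2}\Big),\qquad\Theta(t)=\int_{\{m>t\}}\frac w2|\nabla\hat v|^2 .
$$

For $t\ge\frac12$ we have $\Theta(t)\le4\mathcal E$. Since $m^2\ge2m-1$,

$$
\mathcal E\ge\mathcal M+2\int_{1/2}^1\Theta(t)\,dt. \tag{18}
$$

Let $\ell(t)$ be the length of $\{m=t\}$. The coarea formula and Young's inequality give

$$
\int_{1/2}^1(1-t)\ell(t)\,dt\le\Lambda\varepsilon\mathcal M,\qquad\int_A|1-m^2||\nabla v|\le\Lambda\varepsilon\mathcal E. \tag{19}
$$

Let $T$ be the set of regular values $t\in(\frac12,1-\varepsilon^{1/8})$ of $m$ for which $\ell(t)\le\varepsilon^{3/4}\mathcal E$. By Sard's theorem and (19), the complement of $T$ in $(\frac12,1)$ has measure at most $2\Lambda\varepsilon^{1/8}$. So $2|T|\ge1-1/L$. Fix $t\in T$.

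*Step 1: discs.* The radii of the circles $\partial B_r$ that meet $\{m=t\}$ form a set of measure at most $\ell(t)$. Also $|\{m\le t\}|\le\Lambda\varepsilon^{7/4}\mathcal E\le\varepsilon$. So we can move each boundary circle of $A$ into $A$ by at most $1/(8\Lambda)$, and obtain a disc or annulus $\tilde A$ with $m>t$ on $\partial\tilde A$. Let $\mathcal R$ be its interval of radii. Then $|\mathcal R|\ge3/(4\Lambda)$.

The set $\{m\le t\}\cap\tilde A$ is smoothly bounded, and each of its components has diameter at most its perimeter. So it is covered by the interiors of finitely many discs of total radius

$$
s_0=\ell(t)+\varepsilon^2\mathcal E\le2\varepsilon^{3/4}\mathcal E .
$$

Grow these discs for $s_0\le s\le1/(8\Lambda)$. For $B\in\mathcal B(s)$ with centre $x_B$, let $d_B=\deg(v,\partial B)$ if $B\subset\tilde A$, and $d_B=0$ otherwise. By additivity of the degree, $D(s)=\sum_{B\in\mathcal B(s)}|d_B|$ is nonincreasing.

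A disc $B\subset\tilde A$ of radius $r_B$ satisfies $\frac{r_B}2\int_{\partial B}|\nabla\hat v|^2\ge\pi|d_B|$. Integrating along the growth gives

$$
\int_{\{m>t\}\cap\bigcup\mathcal B(s)}\frac w2|\nabla\hat v|^2\ge\pi\int_{s_0}^s\ \sum_{B\in\mathcal B(s'),\,B\subset\tilde A}|d_B|\inf_Bw\ \frac{ds'}{s'}. \tag{20}
$$

In particular $\pi D(s)\log(s/s_0)\le4\Lambda\mathcal E$, so

$$
D(2s_0)\le C\Lambda\mathcal E,\qquad D(\sqrt\varepsilon)\le C\Lambda\mathcal E/L. \tag{21}
$$

*Step 2: circles.* Let $Z(s)\subset\mathcal R$ be the set of radii of the circles $\partial B_r$ that meet a disc of $\mathcal B(s)$. Then $|Z(s)|\le2s$. On $\mathcal R\setminus Z(s)$, the degree $d(r)=\deg(v,\partial B_r)$ agrees with a step function

$$
d_s(r)=c_s+\sum_{B\in\mathcal B(s),\,|x_B|<r}d_B ,
$$

where $c_s\in\mathbb Z$, and $c_s=0$ if $A$ is a disc.

Let $Y(s)\le4\mathcal E$ be the integral of $\frac w2|\nabla\hat v|^2$ over $\{|x|\in\mathcal R\setminus Z(s)\}$. Let $\underline d(s)=\min_{\mathcal R\setminus Z(s)}|d|$. Then

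$$
\int_{\mathcal R\setminus Z(s)}d^2\,dr\le\frac{\Lambda^2}\pi Y(s),\qquad\underline d(s)^2\le\Lambda^3Y(s),\qquad|d_s|\le D(s)+\underline d(s). \tag{22}
$$

Since $\underline d$ is an integer, it follows that $|d_{2s_0}|\le C\Lambda^3\mathcal E$.

Off $Z(2s_0)$ we have $|P_v-2\pi d|\le2\int_{\partial B_r}|1-m^2||\nabla v|$. On $Z(2s_0)$ we use $|P_v|\le\int_{\partial B_r}(1+|1-m^2|)|\nabla v|$. By (19) and the Cauchy–Schwarz inequality,

$$
\int_{\mathcal R}|P_v-2\pi d_{2s_0}|\,dr\le C\Lambda\varepsilon\mathcal E+C\Lambda(s_0\mathcal E)^{1/2}+C\Lambda^3s_0\mathcal E\le\tfrac12\varepsilon^{1/3}\mathcal E. \tag{23}
$$

Under the hypothesis of (b), with $C_0$ large, (21) gives $D(\sqrt\varepsilon)=0$. Then $d_{2s_0}$ equals $k:=c_{\sqrt\varepsilon}$ off $Z(\sqrt\varepsilon)$, and $|d_{2s_0}-k|\le D(2s_0)\le C\Lambda\mathcal E$ everywhere. Together with (23), this proves (b).

*Step 3: the weighted degree.* To prove (a), we may assume that $\Phi:=\int\phi\,Jv>\mathcal E/L$, after changing the sign of $\phi$ if necessary. Put

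$$
S(s)=\pi\sum_{B\in\mathcal B(s)}d_B\,\phi(x_B)=-\pi\int_{\mathcal R}\phi'd_s\,dr .
$$

By (14) and (23), $|S(2s_0)-\Phi|\le\Lambda\varepsilon^{1/3}\mathcal E$. The function $\phi$ vanishes on every disc of these families that is not contained in $\tilde A$. So additivity of the degree gives

$$
|S(s')-S(s)|\le\pi\Lambda s'D(s)\qquad(s\le s').
$$

Use this inequality first starting from $2s_0$, up to $\sqrt\varepsilon$, and then starting from $\sqrt\varepsilon$. With (21) and $\mathcal E<L\Phi$, we get

$$
|S(s)-\Phi|+2\pi\Lambda sD(s)\le(\varepsilon^{1/4}+C\Lambda^2s)\,\Phi\qquad\big(2s_0\le s\le\tfrac1{8\Lambda}\big). \tag{24}
$$

Choose $s_1=c\Lambda^{-2}\le1/(8\Lambda)$ so that the right side is at most $\Phi/2$ at $s=s_1$.

*Step 4: the lower bound.* We have $\inf_Bw\ge|\phi(x_B)|-\Lambda s$ for $B\in\mathcal B(s)$. By (20) and (24), the part of $\Theta(t)$ inside $\bigcup\mathcal B(s_1)$ is at least

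$$
\Phi\int_{2(\ell(t)+\varepsilon)}^{s_1}(1-\varepsilon^{1/4}-C\Lambda^2s)\frac{ds}s\ \ge\ \Phi\Big(L-\log\Big(1+\frac{\ell(t)}\varepsilon\Big)-C\log\Lambda\Big).
$$

The part outside these discs is at least $Y(s_1)$. By (22) and (24),

$$
\frac\Phi2\le S(s_1)-2\pi\Lambda s_1D(s_1)\le\pi\Lambda\int_{\mathcal R\setminus Z(s_1)}|d|\,dr+2\pi\Lambda s_1\underline d(s_1)\le C\Lambda^3Y(s_1)^{1/2}.
$$

So $Y(s_1)\ge2\alpha\Phi^2$, where $\alpha=c\Lambda^{-6}\le1$.

We now integrate over $t\in T$. Jensen's inequality, applied to $(1-t)(1+\ell(t)/\varepsilon)$, and (19) give

$$
2\int_{1/2}^1\log\Big(1+\frac{\ell(t)}\varepsilon\Big)dt\le\log(1+\mathcal M)+C\log\Lambda .
$$

Hence (18) yields

$$
\mathcal E\ge\Phi(L-C\log\Lambda)+\mathcal M+\alpha\Phi^2-\Phi\log(1+\mathcal M).
$$

Finally,

$$
\log(1+\mathcal M)\le\log(1+\mathcal M/\Phi)+\log(1+\Phi)\le\mathcal M/\Phi+\alpha\Phi+\log(1/\alpha).
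$$

The last two displays prove (a). ∎

## 5. Proof of Theorem 1

Let $N\geq1$ and $g\ne g_c$. Let $(\Omega,n)$ be admissible, with $|n-\Omega/I|\le N$ in the annular case. Lemma 5(iii) gives

$$
\int_r^\infty b_j\,ds=\Omega\zeta_j(r)+O(N),\qquad\xi_j=\Omega\zeta_j+O(N). \tag{25}
$$

For $\xi_2$ in the annular case we used the following consequence of the same lemma:

$$
2\pi\tau=\Omega-nI+O(\varepsilon^{2/3}L). \tag{26}
$$

### 5.1. Trial states

Identify $\mathbb R^2$ with $\mathbb C$, and fix a point $x_*$ and an index $j$. Let $u$ be obtained from $U^n$ by multiplying its $j$-th component by

$$
v=c_\varepsilon\frac{x-x_*}{\max(|x-x_*|,\varepsilon)},
$$

where $c_\varepsilon=1+O(\varepsilon^2)$ restores the mass. By (8), the quartic term in (15) is at most $C(a_j(x_*)+\varepsilon^{2/3})^2$.

*The values $\Omega_n$.* Let $g\ge g_c$, and take $x_*=0$, $j=2$, $n=0$ and $\Omega=0$. Then $u$ is a competitor for $e_1$. By (8), (15), (16) and Lemma 5(iii),

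$$
\Omega_c\le\Omega_1\le I/2+C\varepsilon^{2/3}L. \tag{27}
$$

In the annular case, Lemma 5(iii) gives $I_n:=\int|U_2^n|^2r^{-2}dx=I+O(\varepsilon^{2/3})$ for $1\le n\le ML$. Using each radial profile as a competitor for the neighbouring winding numbers, we get

$$
\Omega_n\ge(n-\tfrac12)I_n\quad(n\ge1),\qquad\Omega_n\le(n-\tfrac12)I_{n-1}\quad(n\ge2).
$$

Together with (27) and $e_{-n}=e_n$, this proves (3) for every $M$.

If $U^n$ minimizes $E^\Omega$ and $\Omega\le ML$, then $|n|\le\|rU_2^n\|_2\|\nabla U_2^n\|_2\le CL$ by (10). Comparison with $U^{n\pm1}$, and (3), then give

$$
\Omega_n\le\Omega\le\Omega_{n+1},\qquad n\ge0,\qquad|n-\Omega/I|\le1. \tag{28}
$$

*Sharpness.* Let $g\ne g_c$ and $\Omega\le ML$, where we may assume $M>\omega_*$. Suppose that $U^n$ minimizes $E^\Omega$, with $n=0$ in the disc case. By (28), the estimate (25) holds with $N=1$.

Choose $j$ and $x_*$ that attain the minimum defining $\omega_*$, so that $a_j(x_*)>0$. By (8) and the Lipschitz continuity of $a_j$,

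$$
\frac12\int\rho_j|\nabla v|^2\le\pi a_j(x_*)L+C .
$$

We have $|P_v|\le2\pi c_\varepsilon^2$. Moreover $P_v=0$ for $r<|x_*|-\varepsilon$, and $P_v=2\pi c_\varepsilon^2$ for $r>|x_*|+\varepsilon$. So (15), (16) and (25) give

$$
0\le E^\Omega(u)-E^\Omega(U^n)\le\pi a_j(x_*)\,(L-\Omega/\omega_*)+C .
$$

Thus $\Omega\le\omega_*L+C$. This proves the upper bound in (a) and the last assertion of (b).

### 5.2. Rigidity below the threshold

**Proposition 8.** *Let $g\ne g_c$. There is $N_1$, depending only on $G$, such that for every $N\ge1$ there is $K$ with the following property for small $\varepsilon$. Let $0\le\Omega\le\omega_*L-K$, and let $u$ minimize $E^\Omega$.*

*In the disc case, $u=U^0$.*

*In the annular case, suppose that $|n-\Omega/I|\le N$ and that $\mathcal T\le I+1$ in (17). Then there is an integer $k$ with $|k|\le N_1$ and $\int\psi'P_{v_2}\,dr=2\pi k+O(\varepsilon^{1/3})$. If $k=0$, then $u=U^n$.*

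*Proof.* In the disc case take $n=0$, so that $\mathcal T=0$. For small $\varepsilon$, the pair $(\Omega,n)$ is admissible with an $M$ that depends only on $G$. Constants below are independent of $N$ and $K$, although the required smallness of $\varepsilon$ depends on them. We often omit the index $j$.

By Lemma 5(i), we can fix $\eta>0$ such that

$$
|\xi|\le L\rho/16\quad\text{on }\{0<a\le3\eta\}. \tag{29}
$$

We also require that $3\eta<a_2$ on $\operatorname{supp}\psi'$, and that $3\eta<a_j(0)$ whenever $a_j(0)>0$. The sets $A=\{a>\eta\}$ and $A'=\{a>L^{-2}\}$ are discs or annuli. Put

$$
\mathcal G=\sum_j\int_{A_j}\Big(\frac{\rho_j}2|\nabla v_j|^2+p_j\Big),
$$

and define $\mathcal G'$ in the same way with $A_j'$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Write $\xi=\xi^{(1)}+\xi^{(2)}+\xi^{(3)}$, where

$$
\xi^{(1)}=\chi(a/\eta)\,\xi,\qquad\xi^{(1)}+\xi^{(2)}=\chi(L^2a)\,\xi .
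$$

By Lemma 5(i), the radial derivatives of $\xi^{(1)}$ and $\xi^{(2)}$ are bounded by $CL\rho$.

Fix a constant $\Lambda\ge2$ so large that:

- $A\subset B_\Lambda(0)$ and $\{a\ge2\eta\}\subset A^\circ$;
- $4\xi^{(1)}/L$ is $\Lambda$-Lipschitz;
- $1/\Lambda\le\min(\rho/4,\gamma\rho^2/16)$ on $A$.

Let $K_0=C_0\log\Lambda$, and define

$$
w^{(1)}=\mathbf 1_A\max\Big\{\frac{2|\xi^{(1)}|}{L-K_0},\frac1\Lambda\Big\},\qquad w^{(2)}=\mathbf 1_{A'}\max\Big\{\frac{4|\xi^{(2)}|}L,L^{-5}\Big\},\qquad w^{(3)}=2|\xi^{(3)}| .
$$

Let $w$ be their sum. We compare $w$ with $\rho$ in three regions.

On $\{0<a\le3\eta\}$, each of the three weights is at most $\rho/4$, by (29) and Lemma 5(i). On $\{a=0\}\setminus\{0\}$ we have $w<\rho$, by Lemma 5(ii). On $\{a>3\eta\}$ we have $w=w^{(1)}+L^{-5}$, and (8), (25) and the definition of $\omega_*$ give

$$
2|\xi|\le(L-K/\omega_*+CN)\,\rho .
$$

So, if $K$ is large in terms of $N$,

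$$
\rho-w>0\ \text{ on }\mathbb R^2\setminus\{0\},\qquad\rho-w\ge\frac K{4\omega_*L}\,\rho\ \text{ on }A. \tag{30}
$$

*Step 1: a rough bound.* Since $\int\rho|v|^2=1$, the Cauchy–Schwarz inequality gives, for any set $\mathcal R$ of radii,

$$
\int_{\mathcal R}\rho\,|P_v|\,dr\le\Big(\int_{\{|x|\in\mathcal R\}}\rho|\nabla v|^2\Big)^{1/2}. \tag{31}
$$

In (17), estimate the $\xi^{(3)}$ term pointwise by $|2\xi^{(3)}Jv|\le\frac12w^{(3)}|\nabla v|^2$. Estimate the other two terms by (14) and (31). This gives $\frac34\mathcal G'\le C+CL\sqrt{\mathcal G'}$, so $\mathcal G'\le CL^2$. Thus the energy hypothesis of Lemma 7 holds in all the applications below.

*Step 2: the sharp estimate.* Apply Lemma 7(a) on $A$, with parameter $\Lambda$, weight $w^{(1)}$ and $\phi=2\xi^{(1)}/(L-K_0)$. Apply it also on $A'$, with parameter $L^5$, weight $w^{(2)}$ and $\phi=4\xi^{(2)}/L$. Since $L-5C_0\log L\ge L/2$, we obtain

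$$
\Big|2\int\xi^{(l)}Jv\Big|\le\int\Big(\frac{w^{(l)}}2|\nabla v|^2+\frac p4\Big),\qquad l=1,2. \tag{32}
$$

Now (17) gives

$$
\sum_j\int\Big(\frac{\rho_j-w_j}2|\nabla v_j|^2+\frac{p_j}2\Big)\le\mathcal T\le C .
$$

By (30), $\mathcal G\le CL/K$.

*Step 3: conclusion.* For $K$ large, Lemma 7(b) now applies on each $A_j$, with weight $1/\Lambda$. Let $k$ be the integer it gives for $j=2$. If $A_j$ is an annulus, then $\int(\xi_j^{(1)})'dr=0$. If $A_j$ is a disc, its integer is zero. In either case (14) gives

$$
\Big|\int\xi_j^{(1)}Jv_j\Big|\le CL\varepsilon^{1/3}\mathcal G .
$$

Using this in place of (32) for $l=1$, we get

$$
\frac12\mathcal G+\sum_j\int_{\mathbb R^2\setminus A_j}\frac{\rho_j-w_j}2|\nabla v_j|^2\le\mathcal T. \tag{33}
$$

In the annular case it follows that $\mathcal G\le2(I+1)$. By (31), $|\int\psi'P_{v_2}\,dr|\le C$. Lemma 7(b) also gives

$$
\Big|\int\psi'P_{v_2}\,dr-2\pi k\Big|\le C\varepsilon^{1/3}\mathcal G .
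$$

So $|k|\le N_1$, with $N_1$ independent of $N$ and $K$. If $k=0$, then $\mathcal T\le CN\varepsilon^{1/3}\mathcal G$ by (26).

Thus $\mathcal T\le\mathcal G/4$ when $k=0$, and also in the disc case. Then (30) and (33) force $\nabla v_j=0$ on $\mathbb R^2\setminus\{0\}$. Hence $u=U^n$. ∎

This completes the proof of (a).

### 5.3. The winding number in the annular case

Take $K$ large enough for Proposition 8 to hold with both $N=1$ and $N=N_1+1$. Let $u$ minimize $E^\Omega$, with $0\le\Omega\le\omega_*L-K$. Define its mean winding number by

$$
\nu=\frac1{2\pi}\int_{\mathbb R^2}\frac{\psi'}{r\,a_2}\,(iu_2,\partial_\theta u_2)\,dx .
$$

By (10), $\nu=O(L)$. For every admissible $n$ we have $\rho_2\,(iv_2,\partial_\theta v_2)=(iu_2,\partial_\theta u_2)-n|u_2|^2$. So (8), (10) and (26) give

$$
\int\psi'P_{v_2}\,dr=2\pi(\nu-n)+o(1),\qquad\mathcal T=(\Omega-nI)(\nu-n)+o(1). \tag{34}
$$

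Let $n_-=\lfloor\Omega/I\rfloor$. Choose $n=n_-$ if $\nu\le n_-+1$, and $n=n_-+1$ otherwise. In both cases $(\Omega-nI)(\nu-n)\le I$. So Proposition 8 applies with $N=1$, and it gives $\nu=n+k+o(1)$ with $|k|\le N_1$.

Now use $n'=n+k$ in place of $n$. By (34), both $\mathcal T$ and $\int\psi'P_{v_2}\,dr$ are then $o(1)$. Proposition 8 applies with $N=N_1+1$, and this time its integer must be zero. Hence $u=U^{n'}$.

So every minimizer is one of the states $U^n$, and its index satisfies (28). By (3), the $\Omega_n$ are strictly increasing in this range. Therefore (28) has either one solution, or two consecutive solutions with equal energy. This completes the proof of (b).

### 5.4. The borderline case

By (27), $\limsup\Omega_c\le I/2$. For the reverse inequality, fix $\Omega\in(0,I/2)$. Suppose that along a sequence $\varepsilon\to0$ the energy $E^\Omega$ has a minimizer $u\ne U^0$.

Use Lemma 6 with $n=0$, so that $\tau=\Omega/(2\pi)$. For small fixed $\eta>0$, define $A_j$, $\mathcal G$ and $\xi^{(1)}$ as in Section 5.2, and put $w=2|\xi-\xi^{(1)}|$. By Lemma 5, $w\le C\eta\rho$ on $\{a>0\}$, with $C$ independent of $\eta$, and $w<\rho$ away from the origin. So (14) and (17) give

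$$
(1-C\eta)\,\mathcal G+\sum_j\int_{\mathbb R^2\setminus A_j}\frac{\rho_j-w_j}2|\nabla v_j|^2\le\frac\Omega{2\pi}\int\psi'P_{v_2}\,dr-\sum_j\int(\xi_j^{(1)})'P_{v_j}\,dr. \tag{35}
$$

By (31), the right side is at most $C_\eta\sqrt{\mathcal G}$ in absolute value. So $\mathcal G\le C_\eta$, and Lemma 7(b) applies on $A_1$ and $A_2$. It shows that the right side of (35) equals $\Omega k+O_\eta(\varepsilon^{1/3}\mathcal G)$ for a bounded integer $k$.

If $k\le0$, then (35) forces $u=U^0$. Hence $k\ge1$. Multiply the inequality

$$
|\partial_\theta v_2|^2\ge2k\,(iv_2,\partial_\theta v_2)-k^2|v_2|^2
$$

by $\rho_2/(2r^2)$ and integrate over $\{a_2\ge2\eta\}$. By Lemma 7(b), (8) and (10),

$$
\mathcal G\ge\frac{k^2}2\int_{\{a_2\ge2\eta\}}\frac{a_2}{r^2}\,dx-o(1).
$$

Insert this in (35), divide by $k$, and let $\varepsilon\to0$. We obtain

$$
\Omega\ge\frac{1-C\eta}2\int_{\{a_2\ge2\eta\}}\frac{a_2}{r^2}\,dx .
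$$

For small $\eta$ this contradicts $\Omega<I/2$. This proves (c) and completes the proof of Theorem 1. ∎
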